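\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcounter{claim}
\newenvironment{claim}{\par\medskip\refstepcounter{claim}\noindent(\arabic{claim})\ \itshape}{\par\medskip}
\newenvironment{proofclaim}{\noindent\ignorespaces}{ So~(\arabic{claim}) holds.\par\medskip}

\newcommand{\sm}{\setminus}

\title{The chord conjecture for wheel-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Thomassen conjectured in 1976 that every longest cycle of a 3-connected graph has a chord. We prove that every longest cycle of a 3-connected graph has a chord or is the rim of an induced wheel. This settles the conjecture for wheel-free graphs. More precisely, if a longest cycle $C$ is chordless, then some vertex outside $C$ has all its neighbors on $C$, and at most two of them have degree three. This also extends Thomassen's theorem for cubic graphs.
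\end{abstract}

\section{Introduction}

Graphs are finite and, unless we call them multigraphs, simple. A \emph{chord} of a cycle $C$ is an edge not in $C$ with both ends on $C$. A \emph{wheel} consists of a chordless cycle, its \emph{rim}, together with one more vertex that is adjacent to three or more vertices of the rim. A graph is \emph{wheel-free} if none of its induced subgraphs is a wheel.

Thomassen's \emph{chord conjecture} of 1976 (see~\cite{Th89}) asserts that every longest cycle of a 3-connected graph has a chord. Harvey~\cite{Ha} conjectured the same for 2-connected graphs of minimum degree at least three. Both conjectures are open, and a strengthening proposed by Zhan was recently refuted by Du and Zhan~\cite{DZ}. The known cases of the chord conjecture include the following.

\begin{itemize}
\item Thomassen~\cite{Th97} proved it for cubic graphs, and later extended this to 2-connected cubic graphs~\cite{Th18}. The second paper also shows that \emph{some} longest cycle has a chord in every 3-connected graph of minimum degree at least four.
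\item Zhang~\cite{Zh} proved it for planar graphs that are cubic or have minimum degree at least four. Birmel\'e~\cite{Bi} proved it for graphs with no $K_{3,3}$ minor, and so for all planar graphs. For results on other surfaces, see~\cite{KNZ,LZ}.
\item Harvey~\cite{Ha} proved it for $n$-vertex graphs whose minimum degree is at least a suitable constant times $\sqrt n$.
\item Wu and Zhang~\cite{WZ} proved it for $n$-vertex graphs with a cycle of length at least $n-\sqrt n$.
\end{itemize}

Our main result applies to every longest cycle of every 3-connected graph.

\begin{theorem}\label{th:main}
Let $C$ be a longest cycle of a 3-connected graph $G$. Either $C$ has a chord, or there is a vertex $v\notin V(C)$ such that all neighbors of $v$ lie on $C$ and at most two of them have degree three in $G$.
\end{theorem}

The second outcome cannot occur if every vertex has at least three neighbors of degree three. So the chord conjecture holds for such graphs, which include the cubic graphs. It also holds for every longest cycle whose removal leaves no isolated vertex. Another consequence is the following.

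\begin{theorem}\label{th:wheel}
Every longest cycle of a 3-connected graph has a chord or is the rim of an induced wheel. In particular, the chord conjecture holds for wheel-free graphs.
\end{theorem}

\begin{proof}
If the cycle is chordless, then the vertex $v$ of Theorem~\ref{th:main} has degree at least three, and so forms a wheel with it.
\end{proof}

Under Harvey's hypothesis we obtain a weaker conclusion, by a much shorter argument.

\begin{theorem}\label{th:two}
Let $C$ be a longest cycle of a 2-connected graph of minimum degree at least three. Either $C$ has a chord, or some vertex outside $C$ has at least two neighbors on $C$.
\end{theorem}

We do not prove the full chord conjecture, since we cannot rule out the second outcome of Theorem~\ref{th:main}.

The closest earlier work is Thomassen's proof for cubic graphs~\cite{Th97}. It selects a stable set of $C$ with the theorem of Fleischner and Stiebitz~\cite{FS}, and then applies Thomason's lollipop method~\cite{To}. It relies on the fact that distinct components of $G\sm V(C)$ have disjoint neighborhoods. When the neighborhoods overlap, a parity theorem of Cameron and Thomassen~\cite{CT} still gives a second cycle at least as long as $C$. The difficulty is that the two lengths may be equal, and most of our work goes into preventing this.

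Section~\ref{sec:dom} extends a lemma from~\cite{Th97}. Section~\ref{sec:parity} contains the parity argument and the proof of Theorem~\ref{th:two}. The proof of Theorem~\ref{th:main} occupies Section~\ref{sec:main}.

\subsection*{Terminology and tools}

Let $C$ be a cycle of $G$. For $X\subseteq V(C)$, we write $N(X)$ for the set of vertices joined to a vertex of $X$ by an edge \emph{of $C$}, and we abbreviate $N(\{x\})$ to $N(x)$. The set $X$ is \emph{stable} if $X\cap N(X)=\emptyset$.

A \emph{piece} is a component of $G\sm V(C)$. An \emph{attachment} of a piece $W$ is a vertex of $C$ with a neighbor in $W$. Two attachments of $W$ are \emph{equivalent in $W$} if they are equal, or if each has exactly one neighbor in $W$ and these neighbors coincide. The equivalence classes are the \emph{classes} of $W$. Any two attachments of $W$ are joined by a path \emph{through $W$}, that is, a path whose interior is nonempty and lies in $W$. If they are not equivalent, this path can be chosen with at least two interior vertices.

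\begin{lemma}\label{l:easy}
Let $C$ be a longest cycle of $G$. No piece has two attachments that are consecutive on $C$. If $s,t,u,v$ are four distinct consecutive vertices of $C$, and $s,u$ are attachments of a common piece, then $t,v$ are not attachments of a common piece.
\end{lemma}

\begin{proof}
If the first statement fails, we lengthen $C$ by replacing an edge with a path through a piece. If the second fails, the two pieces are distinct by the first. We then lengthen $C$ by going from $s$ to $u$ through one piece, along the edge $ut$, and from $t$ to $v$ through the other.
\end{proof}

We use the standard fact that if $T$ is a set of evenly many vertices in a connected multigraph, then some spanning subgraph has $T$ as its set of odd-degree vertices. We also use two published theorems.

\begin{theorem}[Cameron and Thomassen~\cite{CT}]\label{th:CT}
Let $e$ be an edge of a graph that has a vertex of odd degree. The number of cycles that contain $e$ and all vertices of odd degree is even.
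\end{theorem}

\begin{theorem}[{Aharoni et al.~\cite[Theorem~1.8]{A+}}]\label{th:fair}
If the vertex set of a cycle is partitioned into sets $U_1,\dots,U_k$, then some stable set contains at least $|U_i|/2-1$ vertices of $U_i$ for every $i$.
\end{theorem}

We only need the following consequence of Theorem~\ref{th:fair}, which also follows from~\cite{FS}. Given disjoint subsets of $V(C)$, each of size at least three, we can choose one vertex from each so that the chosen vertices form a stable set.

\section{Stable sets that dominate their neighbors}\label{sec:dom}

Throughout this section, $C$ is a longest cycle of a graph $G$. A set $A\subseteq V(C)$ \emph{dominates} a vertex $y$ if some piece has both $y$ and a vertex of $A$ among its attachments. Part~(i) of the next lemma is essentially due to Thomassen~\cite{Th97}. Part~(ii) allows two exceptions.

\begin{lemma}\label{l:dom}
Let $A\subseteq V(C)$ be nonempty and stable, and let $U$ be the set of vertices of $N(A)$ that $A$ does not dominate.
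\begin{enumerate}
\item[\rm(i)] $U\neq\emptyset$.
\item[\rm(ii)] If $U\subseteq\{p,q\}$, where $p,q$ are distinct attachments of a piece $W_0$, then $\{p,q\}=N(a)$ for some $a\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both statements together by induction on $k=|A|$. Suppose that either $U=\emptyset$, or $p\in U\subseteq\{p,q\}$ with $p,q,W_0$ as in~(ii). We seek a contradiction in the first situation, and the conclusion of~(ii) in the second. In the second, $W_0$ has no attachment in $A$, because $p\in U$.

For each piece $W$ with an attachment in $A$, fix one such attachment $a(W)$. For each $y\in N(A)\sm U$, fix a piece $W_y$ that has $y$ and a vertex of $A$ as attachments. Let $H$ be obtained from $C$ by adding, for each such $y$, an edge between $y$ and $a(W_y)$, called the \emph{spoke} of $y$. By Lemma~\ref{l:easy}, $H$ is simple. In $H$, the vertices of $N(A)\sm U$ have degree three and those of $U$ have degree two.

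Choose an edge $a_0y_0$ of $C$ with $a_0\in A$, taking $y_0=p$ if $U\ne\emptyset$. Let $\mathcal P$ be the set of Hamiltonian paths of $H$ that begin with $a_0,y_0$. The graph $H\sm A$ has $k$ components, all of them paths. Deleting $A$ from a path $P\in\mathcal P$ leaves at most $k$ subpaths, and at most $k-1$ if $P$ ends in $A$. So these subpaths are the components of $H\sm A$, and the last vertex $z$ of $P$ lies in $N(A)\sm\{y_0\}$. Thus either $z$ has degree three, or $z=q\in U$.

Let $v$ be a neighbor of $z$ in $H$ other than $a_0$ and the predecessor of $z$ on $P$. Adding $zv$ to $P$ and deleting the edge from $v$ to its successor gives another member of $\mathcal P$. This relation is symmetric, so it defines a graph on $\mathcal P$. The degree of $P$ in this graph is $d_H(z)-2$ if $za_0\in E(H)$, and $d_H(z)-1$ otherwise.

Let $P_0$ be the member of $\mathcal P$ contained in $C$. If its last vertex is in $U$, then $N(a_0)=\{p,q\}$ and we are done. Otherwise $P_0$ has degree one, so some $P\neq P_0$ has odd degree. Let $z$ be the last vertex of $P$. One of the following holds.
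\begin{enumerate}
\item[(a)] $za_0\in E(H)$. Let $D=P+za_0$. This is a Hamiltonian cycle of $H$, different from $C$.
\item[(b)] $z=q\in U$. Let $D$ be the cycle formed by $P\sm a_0$ and a path from $q$ to $p$ through $W_0$.
\end{enumerate}
In both cases $D$ is at least as long as $C$.

Let $A'$ be the set of vertices $a\in A\cap V(D)$ whose two edges in $D$ are spokes $ya$ and $y'a$ with $W_y=W_{y'}$. Note that $a_0\notin A'$. For each $a\in A'$, replace the subpath $y,a,y'$ by a path from $y$ to $y'$ through $W_y$; this does not decrease the length. Replace every other spoke $ya$ of $D$ by a path through $W_y$; each such replacement increases the length. No piece is used twice, since all spokes associated with a piece $W$ end at $a(W)$, and none is associated with $W_0$. So the result is a cycle of $G$. As $C$ is longest, every spoke of $D$ has an end in $A'$.

Since $P\neq P_0$, the cycle $D$ contains a spoke, and so $A'\neq\emptyset$. Let $y\in N(A')$, and in case~(b) assume that $y\notin\{p,q\}$. An edge of $C$ at $y$ is missing from $D$, so $D$ contains the spoke of $y$. Hence $A'$ dominates $y$. We apply the induction hypothesis to $A'$. In case~(a) it gives a contradiction, and in case~(b) it gives the conclusion of~(ii).
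\end{proof}

\begin{lemma}\label{l:pairs}
Let $M\subseteq V(C)$ be nonempty and stable. Suppose that $N(M)$ is partitioned into pairs $\lambda_m$, $m\in M$, where $\lambda_m$ consists of two attachments of a piece $W_m$. Call $m$ \emph{exceptional} if it is not an attachment of $W_m$. If at most one vertex of $M$ is exceptional, then exactly one is, and
\[\{\lambda_m: m\in M\}=\{N(m): m\in M\}.\]
\end{lemma}

\begin{proof}
We use induction on $|M|$. Since $|N(M)|=2|M|$, the sets $N(m)$ are pairwise disjoint. By Lemma~\ref{l:dom}(i) there is an exceptional vertex $m_0$, and by Lemma~\ref{l:dom}(ii) we have $\lambda_{m_0}=N(a)$ for some $a\in M$. We may assume that $M'=M\sm\{a\}$ is nonempty. The pairs other than $\lambda_{m_0}$ partition $N(M')$. If $a=m_0$, then $M'$ dominates all of $N(M')$, contrary to Lemma~\ref{l:dom}(i). Otherwise, assign the pair $\lambda_a$ and the piece $W_a$ to $m_0$, and apply the induction hypothesis to $M'$.
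\end{proof}

\section{Finding a second cycle}\label{sec:parity}

We begin with Theorem~\ref{th:two}, where equal lengths cause no trouble.

\begin{proof}[Proof of Theorem~\ref{th:two}]
Call the graph $G$, and suppose that neither outcome holds. Every vertex of $C$ is an attachment of a piece, and every piece has at least two attachments. So every component of $G\sm E(C)$ contains at least two vertices of $C$. By Theorem~\ref{th:fair}, there is a stable set $Z\subseteq V(C)$ consisting of one vertex from each component that contains an odd number of vertices of $C$. Then $G\sm E(C)$ has a spanning subgraph $J$ whose set of odd-degree vertices is $V(C)\sm Z$.

By Theorem~\ref{th:CT}, the graph $C\cup J$ has a cycle $D\neq C$ such that $M=V(C)\sm V(D)$ is a subset of $Z$. Let $\ell$ be the number of components of $D\sm V(C)$. As $C$ is chordless, $\ell\geq1$ and the rest of $D$ consists of $\ell$ subpaths of $C$ covering $V(C)\sm M$. Since $M$ is stable, $\ell\geq|M|$. Each component of $D\sm V(C)$ has at least two vertices, so $|V(D)|\geq |V(C)|-|M|+2\ell>|V(C)|$, a contradiction.
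\end{proof}

For Theorem~\ref{th:main} we need more information about the second cycle. We get it by summing Theorem~\ref{th:CT} over many subgraphs.

\begin{lemma}\label{l:parity}
Let $H$ be a graph whose edge set is partitioned into $E_0$ and $E_1$, and let $R\subseteq V(H)$ be nonempty. For a cycle $D$ of $H$ containing $R$, call a set $E'\subseteq E_1$ \emph{good for $D$} if the graph $(V(H),E_0\cup E')$ contains $D$, has odd degree at every vertex of $R$, and has even degree at every vertex outside $D$.

Suppose that exactly one set is good for a cycle $C$ containing $R$. Then $H$ has a cycle $D\neq C$ containing $R$ such that no two vertices of $V(D)\sm R$ are joined by a path with all its edges in $E_1\sm E(D)$.
\end{lemma}

\begin{proof}
Fix an edge $e$ of $C$, and count the pairs $(E',D)$ such that $D$ contains $e$ and $R$, and $E'$ is good for $D$. Suppose that $E'$ occurs in such a pair. The cycles paired with $E'$ are exactly the cycles of $(V(H),E_0\cup E')$ that contain $e$ and all vertices of odd degree. By Theorem~\ref{th:CT} their number is even. So the number of pairs is even, and some cycle $D\neq C$ has an odd number of good sets. If a path as in the statement existed, symmetric difference with its edge set would be a fixed-point-free involution on these sets.
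\end{proof}

\section{Chordless longest cycles}\label{sec:main}

We now prove Theorem~\ref{th:main}. Suppose that $G$ is 3-connected, that $C$ is a chordless longest cycle, and that every one-vertex piece has at least three attachments of degree three.

The proof has three steps. We first assign every vertex of $C$ to a piece. We then choose a stable set $Z$ of vertices that the second cycle will be allowed to miss. Finally we apply Lemma~\ref{l:parity}, and show that the resulting cycle cannot exist.

\begin{claim}\label{c:class}
If a piece $W$ has at least two vertices and $Q$ is a class of $W$, then at least two attachments of $W$ lie outside $Q$.
\end{claim}

\begin{proofclaim}
Since $G$ is 3-connected, $W$ has at least three attachments. So we may assume that $|Q|\geq2$. Let $v$ be the unique vertex of $W$ with a neighbor in $Q$. Together with the attachments outside $Q$, it separates $W\sm v$ from $Q$, and a cutset has at least three vertices.
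\end{proofclaim}

\subsection*{Assigning vertices to pieces}

As $C$ is chordless, each $y\in V(C)$ is an attachment of some piece. We choose one such piece $h(y)$, the \emph{home} of $y$, and we write $B(W)=h^{-1}(W)$. Two distinct vertices are \emph{mates} if they have the same home and are equivalent in it. A vertex is \emph{weak} if it has a mate. A piece $W$ is
\begin{itemize}
\item \emph{large} if $|B(W)|\geq3$;
\item \emph{critical} if $B(W)$ consists of two mates;
\item \emph{ordinary} if $B(W)$ consists of one vertex, or of two vertices that are not mates.
\end{itemize}
Pieces with $B(W)=\emptyset$ play no role. A vertex of $C$ of degree three has only one possible home, so every one-vertex piece is large. Thus~(\ref{c:class}) applies to all critical and ordinary pieces.

A pair of vertices is \emph{close} if it equals $N(t)$ for some $t\in V(C)$. We choose $h$ to minimize the number of pairs of mates; subject to that, the number of critical pieces; and subject to that, the number of critical pieces $W$ such that $B(W)$ is close.

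For a critical piece $W$, let $X(W)$ be the set of its attachments outside the class that contains $B(W)$. By~(\ref{c:class}), $|X(W)|\geq2$.

\begin{claim}\label{c:hub}
Let $W$ be critical and $x\in X(W)$. Then $x$ is not weak, and $B(h(x))=\{x,b,c\}$ where $b$ and $c$ are mates. If $B(W)$ is close, then so is $\{b,c\}$.
\end{claim}

\begin{proofclaim}
Let $W'=h(x)$, and change the home of $x$ to $W$. This creates no pair of mates, so by the choice of $h$ it destroys none. Hence $x$ was not weak. The piece $W$ stops being critical, so $W'$ must become critical, which gives the form of $B(W')$. The first two quantities minimized by $h$ are therefore unchanged, and the last assertion follows from the minimality of the third.
\end{proofclaim}

Let $V_0$ be the set of vertices whose home is ordinary, and $V_1$ the set of those whose home is large. No vertex of $V_0$ is weak. By~(\ref{c:hub}), $X(W)\subseteq V_1$ for every critical piece $W$.

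For each ordinary piece $W$, use~(\ref{c:class}) to choose a pair of inequivalent attachments that includes $B(W)$. These pairs are the edges of a multigraph $\Gamma$ on $V(C)$, with one edge for each ordinary piece. Call a component of $\Gamma$ \emph{odd} if it is contained in $V_0$ and has an odd number of vertices. No vertex of $V_0$ is isolated in $\Gamma$, so an odd component has at least three vertices.

\subsection*{Choosing the stable set}

Let $Y\subseteq V_1$ be stable. A piece $W$ is \emph{open for $Y$} if it is critical and $X(W)\cap Y=\emptyset$. For a weak vertex $y$ with home $W$, define
\[
T_Y(y)=
\begin{cases}
Y\cap B(W) & \text{if $W$ is large,}\\
Y\cap X(W) & \text{if $W$ is critical and not open for $Y$,}\\
\bigcup_{x\in X(W)} \bigl(Y\cap B(h(x))\bigr) & \text{if $W$ is open for $Y$.}
\end{cases}
\]
We say that $Y$ \emph{serves} $y$ if $T_Y(y)\neq\emptyset$ and, in the third case, every set in the union is nonempty. If $Y$ serves $y$, then so does every stable subset of $V_1$ that includes $Y$. Inspecting the three cases also gives the following.

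\begin{claim}\label{c:restrict}
Let $y$ be weak and $T_Y(y)\subseteq Y'\subseteq Y$. Then $T_{Y'}(y)=T_Y(y)$. Moreover, $h(y)$ is open for $Y'$ if and only if it is open for $Y$, and $Y'$ serves $y$ if and only if $Y$ does.
\end{claim}

Let $\Delta(Y)$ be the digraph on $Y$ that has an arc from $m$ to $m'$ whenever $m'\in T_Y(y)$ for some weak $y\in N(m)$. A \emph{terminal component} is the vertex set of a strong component with no arc leaving it. For a terminal component $S$, let $\mathcal O_Y(S)$ be the set of homes of vertices of $N(S)$ that are open for $Y$, and put
\[X_Y(S)=\bigcup_{W\in\mathcal O_Y(S)}X(W).\]
Note that $X_Y(S)\cap Y=\emptyset$.

A stable set $Y\subseteq V_1$ is \emph{closed} if every vertex of $N(Y)$ is weak and is served by $Y$. The empty set is closed, and the union of two closed sets is closed whenever it is stable. Let $\Phi$ be a maximal closed set. Let $\mathcal U$ be the family consisting of
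\begin{itemize}
\item the sets $B(W)$, where $W$ is large and $B(W)\cap\Phi=\emptyset$;
\item the sets $X_\Phi(S)$ of size at least three, where $S$ is a terminal component of $\Delta(\Phi)$;
\item the vertex sets of the odd components of $\Gamma$.
\end{itemize}

\begin{claim}\label{c:disjoint}
The members of $\mathcal U$ are pairwise disjoint, and none of them meets $\Phi\cup N(\Phi)$.
\end{claim}

\begin{proofclaim}
Sets of the first kind are pairwise disjoint, and so are sets of the third kind. The first two kinds lie in $V_1$ and the third in $V_0$. Let $x\in X_\Phi(S)$. The set $\Phi\cap B(h(x))$ is nonempty because $\Phi$ is closed, and it lies in $S$ because $S$ is terminal. So $x$ determines $S$, and $x$ belongs to no set of the first kind.

By definition, no member of $\mathcal U$ meets $\Phi$. A vertex of $N(\Phi)$ is served by $\Phi$, so it is in no set of the first kind. It is weak, so it is in no set of the third kind nor, by~(\ref{c:hub}), of the second.
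\end{proofclaim}

Every member of $\mathcal U$ has size at least three. By Theorem~\ref{th:fair} and~(\ref{c:disjoint}), we can add to $\Phi$ one vertex from each member and obtain a stable set $Z$. From now on, $Y=Z\cap V_1$, and ``open'' means open for $Y$. The set $Y$ meets $B(W)$ for every large piece $W$, so it serves every weak vertex.

Call a terminal component $S$ of $\Delta(Y)$ \emph{thin} if all vertices of $N(S)$ are weak.

\begin{claim}\label{c:thin}
If $S$ is thin, then $|X_Y(S)|\leq2$.
\end{claim}

\begin{proofclaim}
For each $y\in N(S)$ we have $T_Y(y)\subseteq S$. So $S$ is closed, by~(\ref{c:restrict}) with $Y'=S$. The set $\Phi\cup S\subseteq Y$ is stable and hence closed, and the maximality of $\Phi$ gives $S\subseteq\Phi$. By~(\ref{c:restrict}) with $Y'=\Phi$, the set $S$ is a terminal component of $\Delta(\Phi)$, and $X_\Phi(S)=X_Y(S)$. If this set had three or more vertices, it would belong to $\mathcal U$ and so would meet $Y$, which it does not.
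\end{proofclaim}

Let $Y_0$ consist of the vertices of the thin components, together with all $m\in Y$ such that some vertex of $N(m)$ is not weak. Every terminal component meets $Y_0$. So each $m\in Y$ has a directed path to $Y_0$ in $\Delta(Y)$; let $d(m)$ be the length of a shortest one.

We give each large or critical piece $W$ a \emph{root} $r(W)\in Y$, and each critical piece a vertex $x(W)\in X(W)$, as follows.
\begin{itemize}
\item If $W$ is large, $r(W)$ is a vertex of $Y\cap B(W)$ that minimizes $d$.
\item If $W$ is critical and not open, $r(W)=x(W)$ is a vertex of $Y\cap X(W)$ that minimizes $d$.
\item If $W$ is open, $r(W)=r(h(x(W)))$, where $x(W)$ is chosen to minimize $d(r(W))$.
\end{itemize}
Let $S$ be thin. By~(\ref{c:thin}), all $W\in\mathcal O_Y(S)$ have the same two-element set $X(W)$. Either choice of $x(W)$ gives $r(W)\in S$, and hence $d(r(W))=0$. This also shows that no piece lies in $\mathcal O_Y(S)$ for two different thin components. So we may take the same vertex $x(W)$ for all $W\in\mathcal O_Y(S)$. These choices ensure the following.

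\begin{claim}\label{c:roots}
For every weak vertex $y$, the root $r(h(y))$ belongs to $T_Y(y)$ and minimizes $d$ on that set. For every thin component $S$, all pieces of $\mathcal O_Y(S)$ have the same root.
\end{claim}

\subsection*{The second cycle}

Every component of $\Gamma$ has an even number of vertices or has a vertex outside $V_0\sm Z$. So $\Gamma$ has a spanning subgraph $J$ in which every vertex of $V_0\sm Z$ has odd degree.

We define a graph $H$ whose vertices are the vertices of $C$ and the pieces, and whose edge set is $E_0\cup E_1$. The set $E_0$ consists of $E(C)$ and, for each edge of $J$, the two edges that join its ends to the corresponding ordinary piece. The set $E_1$ consists of the edges that join
\begin{itemize}
\item each large piece $W$ to $r(W)$ and to the vertices of $B(W)\sm Z$;
\item each critical piece $W$ to $x(W)$ and to the two vertices of $B(W)$.
\end{itemize}
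In $H$, every piece is adjacent only to attachments of that piece.

Let $F$ be the graph with edge set $E_1$ whose vertices are $V(C)\sm V_0$ and the large and critical pieces. It is a forest. Each of its components contains exactly one vertex of $Y$, and for the component of a piece $W$ that vertex is $r(W)$. The vertices $x(W)$ are not weak, so every weak vertex outside $Z$ is a leaf of $F$.

Put $R=V(C)\sm Z$. We check that exactly one subset of $E_1$ is good for $C$, in the sense of Lemma~\ref{l:parity}. The parity conditions at vertices outside $F$ hold by the choice of $J$. In each tree of $F$, the parity of the degree is prescribed at every vertex except the one in $Y$, and exactly one set of edges of the tree meets such a prescription. So Lemma~\ref{l:parity} applies. Let $D$ be the cycle that it provides.

Let $M=V(C)\sm V(D)$, so that $M\subseteq Z$. Let $L$ be the set of pieces on $D$, and for $W\in L$ let $\lambda(W)$ be the pair of neighbors of $W$ on $D$.

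\begin{claim}\label{c:equal}
$|L|=|M|\geq1$. For each $W\in L$, the pair $\lambda(W)$ consists of two mates with home $W$. These pairs partition $N(M)$.
\end{claim}

\begin{proofclaim}
Since $D\neq C$, the set $L$ is nonempty. The graph $D\sm L$ consists of $|L|$ subpaths of $C$ that cover $V(C)\sm M$. As $M$ is stable, $|L|\geq|M|$. Replacing each $W\in L$ by a path through $W$ gives a cycle of $G$ of length at least $|V(C)|-|M|+|L|$. The length can be made larger than this if some pair $\lambda(W)$ is not equivalent in $W$. Since $C$ is longest, $|L|=|M|$ and every $\lambda(W)$ is an equivalent pair.

It follows that the subpaths are the components of $C\sm M$, so the union of the pairs $\lambda(W)$ is $N(M)$. The two neighbors in $H$ of an ordinary piece are inequivalent, so no piece of $L$ is ordinary. If $W\in L$ is critical, then $x(W)\notin\lambda(W)$ by the definition of $X(W)$. Hence $\lambda(W)\subseteq B(W)$ for all $W\in L$. So the pairs consist of mates and are disjoint.
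\end{proofclaim}

\begin{claim}\label{c:bij}
The map $r$ is a bijection from $L$ to $M$.
\end{claim}

\begin{proofclaim}
The vertices of $N(M)$ are weak by~(\ref{c:equal}), and lie outside $Z$ because $Z$ is stable. So they are leaves of $F$. Every edge of $D$ in $E_1$ is incident with one of these leaves. Thus each $W\in L$ is joined to $r(W)$ by a path with all its edges in $E_1\sm E(D)$. Now $V(D)\sm R=L\cup(Z\sm M)$. By Lemma~\ref{l:parity}, we have $r(W)\in M$ for all $W\in L$, and distinct pieces of $L$ have distinct roots. Finally, $|L|=|M|$.
\end{proofclaim}

By~(\ref{c:equal}) and~(\ref{c:bij}), $M$ is a nonempty subset of $Y$, and every $y\in N(M)$ is weak and satisfies $h(y)\in L$ and $r(h(y))\in M$. Choose $m\in M$ with $d(m)$ minimum. If $d(m)>0$, then for some $y\in N(m)$ the set $T_Y(y)$ contains a vertex with a smaller value of $d$. By~(\ref{c:roots}) we get $d(r(h(y)))<d(m)$, contrary to the choice of $m$. So $m\in Y_0$. Both vertices of $N(m)$ are weak, so $m$ lies in a thin component $S$.

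Let $M'=M\cap S$ and $L'=\{W\in L: r(W)\in M'\}$. If $y\in N(M')$, then $r(h(y))\in T_Y(y)\subseteq S$, and so $h(y)\in L'$. Since $|N(M)|=2|M|$, we have $|N(M')|=2|M'|=2|L'|$. Therefore the pairs $\lambda(W)$ with $W\in L'$ partition $N(M')$.

If $W\in L'$ is not open, then $r(W)$ is an attachment of $W$. The open pieces of $L'$ belong to $\mathcal O_Y(S)$, so by~(\ref{c:roots}) and~(\ref{c:bij}) there is at most one of them. We may thus apply Lemma~\ref{l:pairs} to $M'$, assigning the pair $\lambda(W)$ and the piece $W$ to the vertex $r(W)$. It shows that $L'$ contains an open piece $W_0$, and that
\[\{\lambda(W): W\in L'\}=\{N(m'): m'\in M'\}.\]

In particular, $B(W_0)=\lambda(W_0)$ is close. Let $x=x(W_0)$. By~(\ref{c:hub}), $B(h(x))=\{x,b,c\}$, where $\{b,c\}=N(t)$ for some vertex $t$. Since $W_0$ is open, $x\notin Y$, and so $r(W_0)=r(h(x))\in\{b,c\}$. Say $r(W_0)=b$, and write $N(b)=\{s,t\}$.

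The vertices $b$ and $c$ are attachments of $h(x)$, so they are not consecutive, by Lemma~\ref{l:easy}. Thus $s,b,t,c$ are four distinct consecutive vertices of $C$. As $b\in M'$, the pair $\{s,t\}$ equals $\lambda(W)$ for some $W\in L'$, so $s$ and $t$ are also attachments of a common piece. This contradicts Lemma~\ref{l:easy}, and Theorem~\ref{th:main} follows. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{A+} R.~Aharoni, N.~Alon, E.~Berger, M.~Chudnovsky, D.~Kotlar, M.~Loebl and R.~Ziv. Fair representation by independent sets. In \emph{A Journey Through Discrete Mathematics}, Springer, 2017. arXiv:1611.03196.

\bibitem{Bi} E.~Birmel\'e. Every longest circuit of a 3-connected, $K_{3,3}$-minor free graph has a chord. \emph{J. Graph Theory} 58 (2008), 293--298.

\bibitem{CT} K.~Cameron and C.~Thomassen. Cycles containing all the odd-degree vertices. \emph{J. Combin. Theory Ser. B} 143 (2020), 219--225.

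\bibitem{DZ} R.~Du and X.~Zhan. The ST conjecture on longest paths and its revised version. arXiv:2612.21926, 2026.

\bibitem{FS} H.~Fleischner and M.~Stiebitz. A solution to a colouring problem of P.~Erd\H{o}s. \emph{Discrete Math.} 101 (1992), 39--48.

\bibitem{Ha} D.~J. Harvey. A cycle of maximum order in a graph of high minimum degree has a chord. \emph{Electron. J. Combin.} 24(4) (2017), P4.33.

\bibitem{KNZ} K.~Kawarabayashi, J.~Niu and C.-Q. Zhang. Chords of longest circuits in locally planar graphs. \emph{European J. Combin.} 28 (2007), 315--321.

\bibitem{LZ} X.~Li and C.-Q. Zhang. Chords of longest circuits of graphs embedded in torus and Klein bottle. \emph{J. Graph Theory} 43 (2003), 1--23.

\bibitem{To} A.~G. Thomason. Hamiltonian cycles and uniquely edge colourable graphs. \emph{Ann. Discrete Math.} 3 (1978), 259--268.

\bibitem{Th89} C.~Thomassen. Configurations in graphs of large minimum degree, connectivity, or chromatic number. \emph{Ann. New York Acad. Sci.} 555 (1989), 402--412.

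\bibitem{Th97} C.~Thomassen. Chords of longest cycles in cubic graphs. \emph{J. Combin. Theory Ser. B} 71 (1997), 211--214.

\bibitem{Th18} C.~Thomassen. Chords in longest cycles. \emph{J. Combin. Theory Ser. B} 129 (2018), 148--157.

\bibitem{WZ} H.~Wu and S.~Zhang. Chords of longest cycles in graphs with large circumferences. arXiv:2511.03422, 2025.

\bibitem{Zh} C.-Q. Zhang. Longest cycles and their chords. \emph{J. Graph Theory} 11 (1987), 521--529.

\end{thebibliography}

\end{document}
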